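\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Err}{Err}

\newtheorem{theo}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{The Crisanti--Sommers Formula for Vector Spins\\ Beyond the Central Limit Scale}
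\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a quantitative Crisanti--Sommers formula for spherical spin glasses with $n$-dimensional spins, at every temperature and with no parity or convexity assumption. For fixed $n$ the error is $O(N^{-4/7}\log N)$. This is smaller than the scale of Gaussian fluctuations, and it yields a central limit theorem centered at the Crisanti--Sommers value. Uniformly in $n$, the error per component is $O(\sqrt{n/N}\log(N/n))$. The main step is a finite-volume de Almeida--Thouless inequality that holds at every level of an optimized interpolation, even when the matrix path has degenerate increments.
\end{abstract}

\section{Introduction}

The limit of the free energy of spherical spin glasses was predicted by Crisanti and Sommers \cite{CS} and established by Talagrand \cite{Tal} and W.-K.~Chen \cite{WKC}. For several copies of an even model with constrained overlaps, Panchenko and Talagrand \cite{PT} proved an upper bound. Ko proved the matching lower bound \cite{Ko1} and put the limit in Crisanti--Sommers form \cite{Ko2}. Its minimizers and zero temperature limit were studied in \cite{AZ}. Recently H.-B.~Chen \cite{HBC}, following \cite{CM}, identified the limit for non-convex covariances by a Hopf formula. These theorems concern the limit $N\to\infty$ with a fixed number of components.

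In this paper we bound the error in the formula of \cite{Ko2} at finite $N$, for general covariances and a number of components that may grow with $N$. For a fixed model the error is $o(N^{-1/2})$, which lets us identify the term of order $\sqrt N$ in the logarithm of the partition function.

The closest quantitative results concern product reference measures. Aronow and Lopatto \cite{AL} proved quantitative Parisi formulas for the Sherrington--Kirkpatrick model at zero field. They observed that the disorder is log-concave conditionally on a sampled configuration, and we use this observation throughout. Ho \cite{Ho} used it to obtain the rate $N^{-1/4}$ for non-convex vector models with finitely many spin values, and Chen, Ho and Issa \cite{CHI} used it to identify the limit for such models. Gaussian fluctuations in an external field were proved for even Ising models in \cite{CDP} and for spherical ground states in \cite{CSen}.

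\subsection{The Model and the Limit of the Free Energy}

We write $\langle A,B\rangle=\tr(A^\T B)$, $|A|$ for the Frobenius norm and $\|A\|$ for the operator norm. Configurations are matrices $\sigma\in\R^{N\times n}$ with $\sigma^\T\sigma=I$, and $d\sigma$ is the uniform probability measure on them. The Hamiltonian is the centered Gaussian process with
\[
\E H(\sigma)H(\sigma')=N\xi(\sigma^\T\sigma'),\qquad \xi(R)=\sum_{d\ge1}\langle \Gamma_d,R^{\otimes d}\rangle,
\]
where $\Gamma_d$ is positive semidefinite on $(\R^n)^{\otimes d}$ and $\sum_d d^2\tr\Gamma_d<\infty$. Given $h\in\R^n$, the partition function is
\[
Z_N=\int\exp\big(H(\sigma)+\sqrt N\,\mathbf 1^\T\sigma h\big)\,d\sigma .
\]
Let $L\geq1$ be such that, for all $\|R\|\le 1$ and all $Y$,
\begin{equation}\label{eq:L}
|h|^2\le L,\qquad \|\nabla\xi(R)\|\le L,\qquad |\nabla^2\xi(R)[Y,Y]|\le L|Y|^2 .
\end{equation}
The letter $C$ denotes constants that depend only on $L$.

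The model of \cite{Ko2}, with the self-overlap fixed exactly at $Q$ as in \cite{HBC}, is obtained by writing the spins as $\sqrt N\sigma Q^{1/2}$. Then
\[
\xi(R)=\sum_{d\ge2}\sum_{a,b\le n}\vec\beta_d(a)\vec\beta_d(b)\,(Q^{1/2}RQ^{1/2})_{ab}^d,\qquad h=Q^{1/2}\vec h,
\]
and one may take $L=1+|h|^2+\|Q\|^2\sum_d d^2\max_a\vec\beta_d(a)^2$. The volume of the constraint adds $\frac12\log\det Q$ to the limit.

\subsection{The Crisanti--Sommers Functional with a Lowest Level}

A path is a sequence $0\preceq p_0\preceq\dots\preceq p_k\prec I$ of $n\times n$ matrices. Put $p_{-1}=0$ and $\Delta p_j=p_j-p_{j-1}$. For $s\in[0,1)$ define
\[
\mu=\frac{1-s}{k+1},\qquad x_j=s+j\mu,\qquad D_j=I-p_k+\sum_{i=j}^kx_i\Delta p_i\qquad(0\le j\le k+1).
\]
Unless stated otherwise, sums over $j$ run from $0$ to $k$. Let
\begin{align}
\sS(p)&=\frac12\Big[\log\det D_{k+1}+\sum_j\frac1{x_j}\log\frac{\det D_j}{\det D_{j+1}}\Big],\notag\\
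\sC_s(p)&=\frac12\Big[\langle hh^\T,D_0\rangle+\xi(I)-\mu\sum_j\xi(p_j)\Big]+\sS(p),\qquad P(s)=\inf_{k,p}\sC_s(p).\label{eq:CS}
\end{align}
The summands of $\sS$ can be written as
\begin{equation}\label{eq:integral}
\frac1{x_j}\log\frac{\det D_j}{\det D_{j+1}}=\int_0^1\big\langle(D_{j+1}+tx_j\Delta p_j)^{-1},\Delta p_j\big\rangle\,dt,
\end{equation}
which also defines them when $x_j=0$. The functional $\sC_0$ is the discrete Crisanti--Sommers functional of \cite{Ko2}. Equal spacing of the levels does not change the infimum, since matrices may be repeated. The main theorem of \cite{Ko2} thus says that $P(0)+\frac12\log\det Q$ is the limiting free energy of copies of an even model. We do not use that theorem below.

\subsection{The Rate of Convergence and the Fluctuations}

\begin{theo}\label{theo:rate}
For all $1\le n\le N/4$,
\begin{equation}\label{eq:main}
-C\log\frac Nn\,\min\Big\{\Big(\frac nN\Big)^{1/2},\Big(\frac{n^{3/2}}N\Big)^{4/7}\Big\}
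\le\frac1n\Big(\frac1N\E\log Z_N-P(0)\Big)\le C\,\frac nN .
\end{equation}
If $h=0$ and $P(s_0)=P(0)$ for some $s_0\in(0,1/2]$, the left side may be replaced by $-C'nN^{-2/3}$, where $C'$ depends only on $L$ and $s_0$.
\end{theo}

The condition $P(s_0)=P(0)$ holds when a minimizing overlap distribution has an atom at $0$. For the next result, let $P_\theta$ be the value of $P(0)$ when $h$ is replaced by $\theta h$.

\begin{theo}\label{theo:CLT}
Fix $n$, $\xi$ and $h$. The derivatives $P'(0+)$ and $\dot P=\partial_\theta P_\theta|_{\theta=1}$ exist, and
\[
\frac{\log Z_N-NP(0)}{\sqrt N}\longrightarrow\cN\big(0,\;2P'(0+)-\tfrac12\dot P^2\big)
\]
in distribution. The variance is allowed to be zero.
\end{theo}

\begin{rem}
We do not claim that the exponent $4/7$ is optimal. In the low temperature spherical Sherrington--Kirkpatrick model, $N^{-1}\log Z_N-P(0)$ has a non-centered Tracy--Widom limit on the scale $N^{-2/3}$ \cite{BL}, so $2/3$ is the natural target. Our argument reaches it only under the condition in Theorem~\ref{theo:rate}. The loss comes from the levels $x_j$ close to $0$.
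\end{rem}

\subsection{Outline of the Paper}

We first work with $h=0$ and the fractional moments
\[
F_N(s)=\frac1{sN}\log\E Z_N^s,\qquad F_N(0)=\frac1N\E\log Z_N .
\]
In Section~\ref{sec:lower} we bound $F_N(s)$ from below. We replace $H$ gradually by a cascade of linear fields, and at each time we choose the cascade by minimizing its free energy relative to an explicit Gaussian model. Extracting concentration from a contact point goes back to Mourrat \cite{Mou}. Our choice of comparison function makes the interpolation error equal, up to a constant, to at most the conditional variance of the overlap.

The difficulty is that the optimal cascade may have degenerate increments, and adding an isotropic field to remove them costs too much. We use a log-determinant barrier instead. Such a barrier gives the first order conditions in \cite{Ko2}. Here its vanishing limit gives a second order condition, which bounds the susceptibility in all directions at almost every level. For fixed $n$, the resulting error is $s^{-1/3}N^{-2/3}\log(1/s)$.

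Section~\ref{sec:upper} proves the upper bound from a concavity property of the free energy in the covariance. A property of this kind appears in \cite{CHI} for spins with prescribed empirical measure, and we prove the form we need in Appendix~\ref{app}. In Section~\ref{sec:final} we pass from $F_N(s)$ to $F_N(0)$ at a cost $s^2$, using the Gaussian convexity of \cite{WKC2}. Balancing the two errors gives the exponent $4/7$.

We use the Brascamp--Lieb inequality \cite{BrL} in the following form. If $e^{-\mathcal U}$ is a probability density with $\mathcal U$ smooth and convex, then
\begin{equation}\label{eq:BL}
\Var\phi\le\E\sup_y\big\{2\langle\nabla\phi,y\rangle-\nabla^2\mathcal U[y]\big\}.
\end{equation}
Here and below, $K[y]=\langle y,Ky\rangle$ for a symmetric operator $K$.

\section{The Lower Bound of the Free Energy}\label{sec:lower}

In this section and the next, $h=0$, $\xi$ is a polynomial, and $\delta=n/N\le1/4$. Let $L_1=1+12L$, and let $P^*(s)\ge P(s)$ be the infimum of $\sC_s$ over paths with $(I-p_k)^{-1}\preceq L_1I$. Put
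\[
\Err(\eta,s)=\log(1/s)\Big[\min\big\{\eta^{1/2},(n\eta^2/s)^{1/3}\big\}+(\eta^2/s)^{1/3}\Big].
\]

\begin{lem}\label{lem:lower}
For $s\in(0,1/2]$, we have $F_N(s)\ge P^*(s)-Cn\Err(\delta,s)$.
\end{lem}

\subsection{Adding a Cascade of Fields}\label{sec:cascade}

Fix $s\in(0,1/2]$ and $k$. Let $\lambda\in[0,1]$ and $0\preceq q_0\preceq\dots\preceq q_k$. With independent standard Gaussian $N\times n$ matrices $g_j$, set
\[
z_j=\sqrt N g_j(\Delta q_j)^{1/2},\qquad X_j=z_0+\dots+z_j,\qquad \cH(\sigma)=\sqrt\lambda H(\sigma)+\langle X_k,\sigma\rangle .
\]
Define
\begin{gather*}
\Phi_k(X)=\log\int e^{\sqrt\lambda H(\sigma)+\langle X,\sigma\rangle}d\sigma,\qquad
\Phi_{j-1}(X)=\frac1{x_j}\log\E_{z_j}e^{x_j\Phi_j(X+z_j)},\\
\sF(\lambda,q)=\frac1{sN}\log\E e^{s\Phi_0(z_0)} .
\end{gather*}
Then $\sF(1,0)=F_N(s)$. By H\"older's inequality, $\Phi_j$ is jointly convex in $X$ and the Gaussian coefficients of $H$.

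From now on, $\E$ refers to the law of $(H,g_0,\dots,g_k,\sigma)$ with density
\begin{equation}\label{eq:tilt}
\exp\Big(\cH(\sigma)-\mu\sum_j\Phi_j(X_j)-sN\sF(\lambda,q)\Big)
\end{equation}
relative to the Gaussian law and $d\sigma$. Let $\cF_j$ be generated by $H,g_0,\dots,g_j$, and write $\E_j$ and $\Cov_j$ for conditioning on it. Given $\cF_{j-1}$, the variable $z_j$ is tilted by $e^{x_j\Phi_j}$. Given $\cF_k$, the spin $\sigma$ follows the Gibbs measure of $\cH$. The law \eqref{eq:tilt} is invariant under the orthogonal group of $\R^N$. Hence $\sigma$ is uniform, and conditioning on $\sigma$ does not change the law of an invariant quantity.

Let $m_j=\nabla\Phi_j(X_j)=\E_j\sigma$, $\Sigma_j=\Cov_j(\sigma)$ and $K_j=\nabla^2\Phi_j(X_j)$. We have $K_k=\Sigma_k$, and differentiating the recursion gives
\begin{equation}\label{eq:Hess}
K_j=\E_jK_{j+1}+x_{j+1}\Cov_j(m_{j+1})=x_{j+1}\Sigma_j+\mu\sum_{i>j}\E_j\Sigma_i .
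\end{equation}
In particular $x_j\Sigma_j\preceq K_j\preceq\Sigma_j$ and $\|K_j\|\le n$.

Let $\sigma^j$ be a conditionally independent copy of $\sigma$ given $\cF_j$. Put $R_j=\sigma^\T\sigma^j$ and $p_j^N=\E R_j=\E m_j^\T m_j$. Since $(m_j)$ is a martingale, $\Delta p_j^N\succeq0$. Gaussian integration by parts gives
\begin{equation}\label{eq:derivF}
\partial_\lambda\sF=\frac12\Big[\xi(I)-\mu\sum_j\E\xi(R_j)\Big],\qquad
\nabla_q\sF\cdot a=\frac12\Big[\tr a_k-\mu\sum_j\langle p_j^N,a_j\rangle\Big].
\end{equation}
Applying the Gibbs variational principle at each level, we also get
\begin{equation}\label{eq:Gibbs}
N\sF(\lambda,q)=\max_{\mathbb Q}\big\{\E_{\mathbb Q}\cH(\sigma)-\Ent(\mathbb Q)\big\},\qquad \Ent(\mathbb Q)=\sum_{j=0}^{k+1}\frac{\mathsf H_j}{x_j}.
\end{equation}
Here $\mathsf H_0,\dots,\mathsf H_{k+1}$ are the mean relative entropies of $(H,g_0),g_1,\dots,g_k,\sigma$ under $\mathbb Q$, each conditionally on the preceding variables. The maximum is attained by \eqref{eq:tilt}.

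\subsection{The Gaussian Reference Model}\label{sec:Gauss}

Let $\Lambda_{k+1}=\Lambda$ and $\Lambda_j=\Lambda_{j+1}-x_j\Delta q_j$. Define
\[
\psi(q)=\min_{\Lambda:\,\Lambda_0\succ0}\frac12\Big[\tr\Lambda-n-\log\det\Lambda+\sum_j\frac1{x_j}\log\frac{\det\Lambda_{j+1}}{\det\Lambda_j}\Big].
\]
Each summand is nonnegative and convex in $\Lambda$, because $\Lambda_j\preceq\Lambda_{j+1}$. The bracket is also at least $\tr\Lambda-n-\log\det\Lambda_0$. So $\psi\ge0$, and the minimizer is unique and smooth in $q$.

At the minimizer, put $\Delta p_j=(\Lambda_j^{-1}-\Lambda_{j+1}^{-1})/x_j$. The critical point equation is $\Lambda^{-1}=I-p_k$. Thus $p=p(q)$ is a path, and
\begin{equation}\label{eq:dual}
\Lambda_j^{-1}=D_j,\qquad \Delta p_j=D_j\Delta q_jD_{j+1},\qquad \Lambda_j\succeq I,\qquad\Lambda\succeq s\,q_k,\qquad \tr q_k\le n\|\Lambda\|^2 .
\end{equation}
Every path $p$ arises in this way, from $\Delta q_j=(D_{j+1}^{-1}-D_j^{-1})/x_j$.

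Let $\alpha_j=D_j+x_jp_{j-1}=I-\mu\sum_{i\ge j}p_i$, so that $0\preceq\alpha_j\preceq I$. From \eqref{eq:dual} we get $\Lambda_{j+1}p_j-\Lambda_jp_{j-1}=\Delta q_j\alpha_j$. Therefore
\begin{equation}\label{eq:Lp}
\Lambda_{j+1}p_j=\sum_{i\le j}\Delta q_i\,\alpha_i,\qquad \Lambda-I=q_k-\mu\sum_jq_jp_j .
\end{equation}
By the envelope theorem, the gradient of $\psi$ in $\Delta q_j$ is $\alpha_j/2$. Hence
\begin{equation}\label{eq:derivpsi}
\nabla\psi\cdot a=\frac12\Big[\tr a_k-\mu\sum_j\langle p_j,a_j\rangle\Big],\qquad \psi(q)-\nabla\psi\cdot q=\sS(p).
\end{equation}

These quantities describe an explicit model. Let $\gamma$ be the law of an $N\times n$ matrix $\tau$ with independent $\cN(0,1/N)$ entries. Run the recursion of Section~\ref{sec:cascade} with reference measure $\gamma$ and Hamiltonian
\[
\langle X_k,\tau\rangle+w_\Lambda(\tau),\qquad w_\Lambda(\tau)=-\tfrac N2\langle\Lambda-I,\tau^\T\tau\rangle .
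\]
Gaussian integration gives $\Phi_j(X)=\frac1{2N}\langle XD_{j+1},X\rangle+\text{const}$, and the final value is $N\sS(p)$. Under the tilted law, the increments of $m_j=X_jD_{j+1}/N$ and the remainder $\tau-m_k$ are independent Gaussian matrices. Their rows are independent, with covariances $\Delta p_j/N$ and $D_{k+1}/N$. Consequently
\begin{equation}\label{eq:Gmodel}
\tau\sim\gamma,\qquad\E\,\tau^\T\tau^j=p_j,\qquad\E[X_k\mid\tau]=N\tau(\Lambda-I),\qquad N\psi(q)=\E\langle X_k,\tau\rangle-\Ent .
\end{equation}

Write $\tau=\sigma U$ with $U=(\tau^\T\tau)^{1/2}$. Then $\sigma$ is uniform and independent of $U$, and $\E U=cI$ for a scalar $c$. We have
\begin{equation}\label{eq:polar}
2n(1-c)=\E|U-I|^2\le\E|U^2-I|^2\le 2n\delta .
\end{equation}
Passing from $\tau$ to $\sigma$ does not increase $\Ent$. It lowers the energy by $N(1-c)\tr(\Lambda-I)$. So \eqref{eq:Gibbs} gives
\begin{equation}\label{eq:onebody}
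\sF(0,q)\ge\psi(q)-\|\Lambda\|\,n\delta .
\end{equation}

\subsection{Critical Point Conditions}

Let $M=2L_1/s$. For $0\le\eps\le1-2\delta$, define
\[
J_\eps(q)=\sF(1-\eps,\eps q)-\eps\psi(q),\qquad \sG(\eps)=\min_{q_k\preceq MI}J_\eps(q).
\]
Until Section~\ref{sec:summary} we fix $\eps>0$ and a minimizer $q$, and put $\lambda=1-\eps$. The quantities $m_j,K_j,p_j^N$ refer to the model with parameters $(\lambda,\eps q)$. The quantities $p_j,\Lambda_j$ refer to $\psi(q)$.

\begin{lem}\label{lem:crit}
We have $p^N=p$ and $\Lambda\preceq L_1I$. In particular, $q_k\prec MI$ and $\tr q_k\le Cn$.
\end{lem}

\begin{proof}
Put $r_j=p_j^N-p_j$ and $\Delta q_{k+1}=MI-q_k$. By \eqref{eq:derivF} and \eqref{eq:derivpsi}, the gradient of $J_\eps$ in $q_j$ is $-\eps\mu r_j/2$. The Karush--Kuhn--Tucker conditions give matrices $Y_0,\dots,Y_{k+1}\succeq0$ such that
\begin{equation}\label{eq:KKT}
r_j=Y_{j+1}-Y_j,\qquad Y_j\Delta q_j=0 .
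\end{equation}
With $r_{-1}=0$, summation by parts gives
\begin{equation}\label{eq:parts}
\sum_j\langle\Lambda_jY_j\Lambda_j,\Delta p^N_j-\Delta p_j\rangle
=\sum_j\langle\Lambda_jY_j\Lambda_j-\Lambda_{j+1}Y_{j+1}\Lambda_{j+1},r_j\rangle+\langle \Lambda Y_{k+1}\Lambda,r_k\rangle .
\end{equation}
By \eqref{eq:dual} and \eqref{eq:KKT}, we have $\langle\Lambda_jY_j\Lambda_j,\Delta p_j\rangle=0$. So the left side is nonnegative. Also $\Lambda_jY_j\Lambda_j=\Lambda_{j+1}Y_j\Lambda_{j+1}$, so the $j$th summand on the right is $-\langle\Lambda_{j+1}r_j\Lambda_{j+1},r_j\rangle\le-|r_j|^2$. With $D^N=I-p_k^N$, it follows that
\begin{equation}\label{eq:rbound}
\sum_j|r_j|^2\le\langle Y_{k+1},\Lambda-\Lambda D^N\Lambda\rangle\le\langle Y_{k+1},(D^N)^{-1}-\Lambda\rangle .
\end{equation}

We bound $(D^N)^{-1}$ by integrating by parts in the spin. Let $W=(I-\sigma\sigma^\T)\nabla\cH(\sigma)$, and fix a unit vector $w\in\R^n$. Moving the column $\sigma w$ while keeping the orthogonal columns fixed traces out a sphere $S$ of dimension $N-n$. The gradient of $\cH$ on $S$ is $Ww$. Integration by parts on $S$ gives
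\[
\E_kW=(N-n)m_k,\qquad\E|Ww|^2=-\E\Delta_S\cH(\sigma).
\]
Let $\xi_j(R)=\lambda\xi(R)+\eps\langle q_j,R\rangle$. Gaussian integration by parts in \eqref{eq:tilt} gives
\[
\E[\cH(\tau)\mid\sigma]=N\xi_k(\tau^\T\sigma)-N\mu\sum_j\E[\xi_j(\tau^\T\sigma^j)\mid\sigma].
\]
At $\tau=\sigma$, and with $R=\sigma^\T\sigma'$, we have
\[
-\Delta_S\,\xi_j(\tau^\T\sigma')=(N-n)\,w^\T R\nabla\xi_j(R)^\T w-\sum_v\nabla^2\xi_j(R)[wv^\T\sigma',wv^\T\sigma'],
\]
where $v$ runs over an orthonormal basis of the complement of the columns of $\sigma$. The last sum is at most $\lambda Ln$ in absolute value, and it vanishes for $\sigma'=\sigma$. Hence
\[
\E|Ww|^2\le N(N-n)\Big[3\lambda L+\eps\,w^\T\Big(q_k-\mu\sum_jp_j^Nq_j\Big)w\Big].
\]
By \eqref{eq:KKT}, $\sum_jr_jq_j=MY_{k+1}\succeq0$. Together with \eqref{eq:Lp}, this gives
\[
\E W^\T W\preceq N(N-n)\big[3\lambda LI+\eps(\Lambda-I)\big].
\]

The matrix $W'=W-(N-n)\sigma$ satisfies $\E_kW'=0$ and $\sigma^\T W'=-(N-n)I$. Also $W'^\T W'=W^\T W+(N-n)^2I$. Since $D^N=\E(\sigma-m_k)^\T(\sigma-m_k)$, the Cauchy--Schwarz inequality gives
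\begin{equation}\label{eq:Ward}
(D^N)^{-1}\preceq I+\frac{3\lambda LI+\eps(\Lambda-I)}{1-\delta}\preceq\Lambda-\frac\lambda2(\Lambda-L_1I).
\end{equation}
The second step uses $\eps/(1-\delta)\le1-\lambda/2$, which holds because $\lambda\ge2\delta$.

Now $\langle Y_{k+1},\Lambda\rangle\ge s\langle Y_{k+1},q_k\rangle=2L_1\tr Y_{k+1}$. So the right side of \eqref{eq:rbound} is nonpositive, and $r=0$. Then $(D^N)^{-1}=\Lambda$, and \eqref{eq:Ward} gives $\Lambda\preceq L_1I$. The remaining claims follow from \eqref{eq:dual}.
\end{proof}

\subsection{Stability from a Vanishing Barrier}

Call an index $j$ \emph{regular} if $j<k$ and $\|\Delta q_{j+1}\|<1/(Nn)$. By Lemma~\ref{lem:crit}, the number of other indices is at most $CNn^2$, whatever the value of $k$. The next lemma is the finite-volume de Almeida--Thouless inequality.

\begin{lem}\label{lem:AT}
For every regular $j$, we have $\E|K_j|^2\le\eta$, where $\eta=2\delta/\eps$.
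\end{lem}

\begin{proof}
Put $l=j+1$. For small $\kappa>0$, minimize
\[
J_\eps(q')+\kappa^{2/3}\sum_i|q_i'-q_i|^2-\frac{\eps\mu\kappa}2\log\det\Delta q'_l
\]
over the same set as before. Constants in $O(\cdot)$ may depend on everything except $\kappa$. The barrier term is bounded below by $-O(\kappa)$. Comparing with $q_i'=q_i+\kappa 1_{\{i\ge l\}}I$, we see that the minimizer satisfies $\kappa^{2/3}|q'-q|^2=O(\kappa\log(1/\kappa))$. Hence $q'\to q$, and the constraint $q'_k\preceq MI$ is inactive.

In the rest of the proof all quantities are evaluated at $q'$, and we drop the primes. The conditions \eqref{eq:KKT} become
\[
r_i=Y_{i+1}-Y_i+O(\kappa^{2/3}),\qquad Y_l=\kappa(\Delta q_l)^{-1},\qquad Y_i\Delta q_i=0\quad(i\ne l),\qquad Y_{k+1}=0 .
\]
We have $\Lambda_iY_i\Lambda_i=\Lambda_{i+1}Y_i\Lambda_{i+1}+O(\kappa)$ for all $i\le k$. So the right side of \eqref{eq:parts} is at most $-|r|^2+O(\kappa^{2/3})|r|\le O(\kappa^{4/3})$. On the left side, the terms with $i\ne l$ are nonnegative, and
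\[
\langle\Lambda_lY_l\Lambda_l,\Delta p_l\rangle=\kappa\tr(\Lambda_lD_{l+1})\le\kappa n .
\]
Dividing by $\kappa$, we obtain
\begin{equation}\label{eq:AT1}
\big\langle\Lambda_l(\Delta q_l)^{-1}\Lambda_l,\Delta p_l^N\big\rangle\le n+O(\kappa^{1/3}).
\end{equation}

We identify an $n\times n$ matrix with its action on $\R^{N\times n}$. The untilted covariance of $z_l$ is $A=N\eps\Delta q_l$, and $\|A\|\le1/n$. Gaussian integration by parts and \eqref{eq:Hess} give
\[
\Cov_j(m_l,z_l)=K_jA,\qquad\Cov_j(z_l)=A+x_lAK_jA\preceq2A .
\]
By the Cauchy--Schwarz inequality, $\Cov_j(m_l)\succeq\frac12K_jAK_j$. The matrix $\Delta p_l^N$ is the partial trace of $\E\Cov_j(m_l)$ over $\R^N$. Hence the left side of \eqref{eq:AT1} is at least
\[
\frac{N\eps}2\,\E\big|(\Delta q_l)^{-1/2}\Lambda_lK_j(\Delta q_l)^{1/2}\big|^2\ge\frac{N\eps}2\,\E\tr(\Lambda_lK_j\Lambda_lK_j)\ge\frac{N\eps}2\,\E|K_j|^2 .
\]
We used $|B|^2\ge\tr(B^2)$, the invariance of $\tr(B^2)$ under conjugation, and $\Lambda_l\succeq I$. Letting $\kappa\to0$ finishes the proof.
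\end{proof}

\subsection{Concentration of the Overlap}

Write $\|Z\|_2=(\E|Z|^2)^{1/2}$. In this subsection, $o(1)$ tends to zero as $k\to\infty$ with $N,n,s,\eps$ fixed. The indices that are not regular have total weight $O(\mu)$, so they contribute only $o(1)$ to the sums below.

\begin{lem}\label{lem:conc}
We have $\mu\sum_j\|R_j-p_j\|_2^2\le Cn\Err(\eta,s)+o(1)$.
\end{lem}

\begin{proof}
Define
\begin{gather*}
y_j=m_j^\T m_j,\qquad G_j=m_j^\T(\sigma-m_j),\qquad e_j=(\sigma-m_j)^\T(\sigma-m_j)=I-y_j-G_j-G_j^\T,\\
T_j=\E_j(\sigma-m_j)(\sigma-m_j)^\T,\qquad \rho_j=\|T_j\|_2,\qquad f_j=e_j-\E e_j,\qquad\varphi_j=\|f_j\|_2 .
\end{gather*}
By conditional independence and $\E y_j=p_j$,
\begin{equation}\label{eq:decomp}
\|R_j-p_j\|_2^2=\|y_j-p_j\|_2^2+2\|G_j\|_2^2+\rho_j^2,\qquad
\varphi_j^2=\|y_j-p_j\|_2^2+\|G_j+G_j^\T\|_2^2 .
\end{equation}
We always have $\varphi_j\le4\sqrt n$ and $\rho_j\le\sqrt n$.

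Let $\tr_n$ be the partial trace over $\R^n$. It satisfies $|\tr_nK|\le\sqrt n|K|$, and $T_j=\tr_n\Sigma_j$. For regular $j$, Lemma~\ref{lem:AT} and $x_j\Sigma_j\preceq K_j$ therefore give
\begin{equation}\label{eq:rho}
\rho_j^2\le n\eta/x_j^2,\qquad\E\langle\tr_nK_j,T_j\rangle\le n\eta/x_j .
\end{equation}
Below, $\sum_A$ is the sum over the $n^2$ matrix units. For any $n\times n$ matrix $b$, each of $\sum_A\E_jK_j[(\sigma-m_j)bA]$ and $\sum_A\E_jK_j[(\sigma-m_j)(bA)^\T]$ is at most $\|b\|^2\langle\tr_nK_j,T_j\rangle$. So for regular $j$,
\begin{equation}\label{eq:units}
\sum_A\E K_j\big[(\sigma-m_j)(bA+A^\T b^\T)\big]\le4\|b\|^2n\eta/x_j .
\end{equation}

\medskip\noindent(a) \emph{A nonnegative quadratic form.}
Let $\phi=(\phi_j)$ be a family of polynomials $\phi_j(\sigma,m)$ that are invariant under simultaneous rotation of $\sigma$ and $m$. Put $\bar\phi=\mu\sum_j\phi_j(\sigma,m_j)$ and
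\[
\sD(\phi)=\mu\sum_j\E K_j[\nabla_m\phi_j]-\Var\bar\phi .
\]
We claim that $\sD\ge0$. Let $g$ collect all the standard Gaussian variables. Conditionally on $\sigma$, its law has the convex potential
\[
\mathcal U=\tfrac12|g|^2-\cH(\sigma)+\mu\sum_j\Phi_j(X_j).
\]
Joint convexity of $\Phi_j$ gives $2\langle v,\partial_ym_j\rangle-\partial_y^2\Phi_j\le K_j[v]$ for every direction $y$ in $g$ and every $v$. Now apply \eqref{eq:BL} conditionally on $\sigma$. By invariance, the conditioning does not change the variance.

\medskip\noindent(b) \emph{The terms $\varphi_j$ and $\rho_j$.}
Fix $u\in\{s,2s,4s,\dots\}$ and let $B=\{j:u\le x_j<2u\}$. We show that
\begin{equation}\label{eq:block}
\mu\sum_{j\in B}(\varphi_j^2+\rho_j^2)\le Cn\min\big\{\eta^{1/2},(n\eta^2/u)^{1/3}\big\}+o(1).
\end{equation}
If $\eta>u^2$, the trivial bound $Cnu$ suffices. Assume $\eta\le u^2$. Then the bound for $\rho_j$ follows from \eqref{eq:rho}.

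Take $\ell\in(0,u]$ and $a=\lceil\ell/\mu\rceil$. Let $I_j^-$ and $I_j^+$ be the $a$ indices just before and just after $j$. Call $j$ \emph{interior} if it is regular and both windows lie in $B$. For such a window $I'$, part (a) and \eqref{eq:units} give
\begin{equation}\label{eq:window}
\Big\|\frac1a\sum_{i\in I'}f_i\Big\|_2^2\le\frac{4n\eta}{u\ell}+o(1).
\end{equation}

To pass from averages to single indices, we use that $e_j$ is almost decreasing. For $i<j$, put $v=m_j-m_i$ and $Z_{ij}=v^\T(\sigma-m_j)$. Then $e_i-e_j=v^\T v+Z_{ij}+Z_{ij}^\T$, and
\[
\|Z_{ij}\|_2^2=\E\langle vv^\T,T_j\rangle\le\rho_j\|v^\T v\|_2\le\rho_j\big(\|e_i-e_j\|_2+2\|Z_{ij}\|_2\big).
\]
It follows that
\begin{equation}\label{eq:noise}
\|Z_{ij}\|_2\le C\rho_j+\tfrac1{16}\big(\varphi_i+\varphi_j+|p_j-p_i|\big).
\end{equation}
Since $v^\T v\succeq0$, an interior $j$ satisfies
\[
\frac1a\sum_{i\in I_j^+}(e_i+Z_{ji}+Z_{ji}^\T)\preceq e_j\preceq\frac1a\sum_{i\in I_j^-}(e_i-Z_{ij}-Z_{ij}^\T).
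\]
Subtract $\E e_j=I-p_j$, and recall that $A_1\preceq A_2\preceq A_3$ implies $|A_2|\le|A_1|+|A_3|$. By \eqref{eq:rho}, \eqref{eq:window} and \eqref{eq:noise}, for large $k$ we get
\begin{equation}\label{eq:self}
\varphi_j\le\frac t2+C\omega_j+\frac12(\cM\varphi)_j,\qquad t=C_0\Big(\frac{n\eta}{u\ell}\Big)^{1/2},
\end{equation}
with an absolute constant $C_0$. Here $\omega_j=|p_{j+a}-p_{j-a}|$, and $(\cM\varphi)_j$ is the average of $\varphi$ over $I_j^-\cup I_j^+$. For the other $j\in B$, set $\omega_j=\sqrt n$ and $(\cM\varphi)_j=0$, so that \eqref{eq:self} still holds.

The matrix $\cM$ is doubly substochastic, and \eqref{eq:self} gives $(\varphi-t)_+\le C\omega+\frac12\cM(\varphi-t)_+$. For interior $j$, both $\omega_j$ and $\omega_j^2$ are at most $\tr(p_{j+a}-p_{j-a})$. The other indices have total weight $2\ell+o(1)$ at most. Hence
\begin{equation}\label{eq:excess}
\mu\sum_{j\in B}(\varphi_j-t)_+\le Cn\ell,\qquad\mu\sum_{j\in B}(\varphi_j-t)_+^2\le Cn\ell .
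\end{equation}
The second inequality, with $\ell=\sqrt\eta$, gives the bound $Cn\sqrt\eta$ in \eqref{eq:block}.

For the other bound, put $t_0=C_0(n^2\eta/u^2)^{1/3}$. Each $t\in[t_0,4\sqrt n]$ corresponds to a length $\ell=C_0^2n\eta/(ut^2)\le u$, and these lengths are bounded below independently of $k$. The first inequality in \eqref{eq:excess} gives
\[
\mu\sum_{j\in B}\varphi_j^2\le Cut_0^2+C\int_{t_0}^\infty\frac{n^2\eta}{ut^2}\,dt\le Cn(n\eta^2/u)^{1/3}.
\]
This proves \eqref{eq:block}.

\medskip\noindent(c) \emph{A weighted bound on $G_j$.}
Part (b) controls only the symmetric part of $G_j$. For a matrix unit $A$, let $b_j=\Lambda_{j+1}p_jA$ and
\[
\phi_j^1=\langle\sigma b_j^\T,m\rangle,\qquad
\phi_j^2=\langle(\sigma-m)b_j^\T,\sigma-m\rangle,\qquad
\phi_j^3=\langle mb_j^\T,\sigma-m\rangle .
\]
These sum to the constant $\tr b_j$. By (a), $\sD(\phi^3)\le2\sD(\phi^1)+2\sD(\phi^2)$. By \eqref{eq:units},
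\[
\sum_A\sD(\phi^2)\le Cn\eta\log(1/s)+o(1).
\]

To bound $\sD(\phi^1)$, condition on $\sigma$. Let $\partial$ be the derivative in the direction $y$ that moves each $g_j$ by $(N\eps)^{-1/2}\sigma A^\T\alpha_j(\Delta q_j)^{1/2}$. By \eqref{eq:Lp}, $\partial X_j=\sigma b_j^\T$. With $\beta=\langle g,y\rangle$, we get
\[
\partial\,\mathcal U=\beta+\bar\phi^1+\text{const},\qquad\partial\beta=|y|^2,\qquad\partial\bar\phi^1=\mu\sum_jK_j[\sigma b_j^\T].
\]
Apply the identity $\Cov(F,\partial\,\mathcal U)=\E\partial F$ to $F=\bar\phi^1$ and to $F=\beta$. This gives
\[
\sD(\phi^1)=\Cov(\bar\phi^1,\beta)=|y|^2-\Var\beta\le|y|^2 .
\]
Since $\|\alpha_j\|\le1$, we have $\sum_A|y|^2\le n\tr q_k/(N\eps)\le Cn\eta$.

Next we bound $\sD(\phi^3)$ from below. Put $w_j=m_jb_j^\T$. The gradient of $\phi_j^3$ is $(\sigma-m_j)b_j-w_j$, and its first term has conditional mean zero. By \eqref{eq:Hess},
\[
\mu\sum_j\E K_j[\nabla_m\phi_j^3]\ge\mu\sum_jx_{j+1}\E\Sigma_j[w_j]+\mu^2\sum_{i<j}\E\Sigma_j[w_i].
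\]
On the other hand,
\begin{align*}
\Var\bar\phi^3&=\mu^2\sum_j\E\Sigma_j[w_j]+2\mu^2\sum_{i<j}\E\langle w_i,\Sigma_jw_j\rangle\\
&\le\mu\sum_j(x_{j+1}-s)\E\Sigma_j[w_j]+\mu^2\sum_{i<j}\E\Sigma_j[w_i].
\end{align*}
Thus $\sD(\phi^3)\ge s\mu\sum_j\E\Sigma_j[w_j]=s\mu\sum_j\E\,(\tr G_jb_j)^2$. Summing over $A$, we conclude that
\begin{equation}\label{eq:weighted}
\mu\sum_j\|G_j\Lambda_{j+1}p_j\|_2^2\le Cn\eta\log(1/s)/s+o(1).
\end{equation}

\medskip\noindent(d) \emph{Removing the weight.}
For $t>0$, let $\Pi=t(\Lambda_{j+1}p_j+tI)^{-1}$. With $\tilde p=\Lambda_{j+1}^{1/2}p_j\Lambda_{j+1}^{1/2}$, we have $\Pi=t\Lambda_{j+1}^{1/2}(\tilde p+tI)^{-1}\Lambda_{j+1}^{-1/2}$. So $\|\Pi\|\le C$ and $\Pi^\T p_j\Pi\preceq tI$. Write
\[
G_j=t^{-1}G_j\Lambda_{j+1}p_j\Pi+(G_j+G_j^\T)\Pi-G_j^\T\Pi .
\]
The last term satisfies
\[
\|G_j^\T\Pi\|_2^2=\E\langle T_j,m_j\Pi\Pi^\T m_j^\T\rangle\le\rho_j\|\Pi^\T y_j\Pi\|_2\le\rho_j(C\varphi_j+t\sqrt n).
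\]
By \eqref{eq:decomp}, \eqref{eq:rho} and \eqref{eq:weighted},
\[
\mu\sum_j\|G_j\|_2^2\le C\mu\sum_j(\varphi_j^2+\rho_j^2)+Cn\log(1/s)\Big(\frac\eta{st^2}+t\sqrt\eta\Big)+o(1).
\]
Choose $t=\eta^{1/6}s^{-1/3}$, so that the last bracket equals $2(\eta^2/s)^{1/3}$. Summing \eqref{eq:block} over the $O(\log(1/s))$ values of $u$ and using \eqref{eq:decomp} completes the proof.
\end{proof}

\subsection{Summary of the Proof}\label{sec:summary}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
The function $\sG$ is Lipschitz and $\sG(0)=F_N(s)$. Where it is differentiable, $\sG'(\eps)=\partial_\eps J_\eps(q)$ for any minimizer $q$. By \eqref{eq:derivF}, \eqref{eq:derivpsi} and $p^N=p$,
\[
\partial_\eps J_\eps(q)=-\sC_s(p)+\frac\mu2\sum_j\big(\E\xi(R_j)-\xi(p_j)\big)\le-P^*(s)+\frac L4\,\mu\sum_j\|R_j-p_j\|_2^2 .
\]
The inequality uses $\Lambda\preceq L_1I$ and Taylor's formula, whose linear term vanishes because $\E R_j=p_j$.

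Let $q$ be a minimizer at $\eps_1=1-2\delta$. By \eqref{eq:derivF}, $\partial_\lambda\sF\ge0$ and $\nabla_q\sF\cdot q\le\frac12\tr q_k$. So \eqref{eq:onebody} and Lemma~\ref{lem:crit} give
\[
\sG(\eps_1)\ge\sF(0,q)-\delta\tr q_k-\psi(q)\ge-Cn\delta .
\]
Also $P^*(s)\le\xi(I)/2\le Ln$. Integrate over $[0,\eps_1]$, apply Lemma~\ref{lem:conc}, and let $k\to\infty$. Since $\|R_j-p_j\|_2^2\le4n$, Fatou's lemma gives
\[
F_N(s)\ge P^*(s)-Cn\delta-Cn\int_0^1\Err(2\delta/\eps,s)\,d\eps\ge P^*(s)-Cn\Err(\delta,s).\qedhere
\]
\end{proof}

\section{The Upper Bound of the Free Energy}\label{sec:upper}

\begin{lem}\label{lem:upper}
There is an absolute constant $C_1$ such that $F_N(s)\le P(s)+C_1Ln\delta$ for all $s\in[0,1/2]$.
\end{lem}

\subsection{Concavity in the Covariance}

Let $\nu$ be a probability measure. Consider two independent Gaussian fields $\cH^0,\cH^1$, each of the form $\sum_j\langle g_j,v_j(\tau)\rangle$. Here the $g_j$ are independent finite-dimensional standard Gaussian vectors attached to the levels $x_j$, and $v_j\in L^2(\nu)$. With $\Ent$ defined as in \eqref{eq:Gibbs} for the reference measure $\nu$, put
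\[
\sT(t)=\sup\big\{\E_{\mathbb Q}\big[\sqrt{1-t}\,\cH^0(\tau)+\sqrt t\,\cH^1(\tau)\big]-\Ent(\mathbb Q)\ :\ \tau\sim\nu\text{ under }\mathbb Q\big\}.
\]
The following statement is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:concave}
For $s>0$, the function $\sT$ is concave on $[0,1]$.
\end{proposition}

\subsection{Comparison with the Gaussian Model}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Let $s>0$. Fix a path $p$, and let $q$ and $\Lambda$ correspond to it as in Section~\ref{sec:Gauss}. Take $\nu=\gamma$, $\cH^0(\tau)=\langle X_k,\tau\rangle$ and $\cH^1(\tau)=H(\sigma)$, where $\tau=\sigma U$ and $H$ is attached to the level $x_0$. Multiplying the spin of the tilted spherical model by an independent $U$ gives an admissible $\mathbb Q$. So $\sT(1)\ge NF_N(s)$.

Let $\Theta(t)$ be the value of the recursion for the Hamiltonian $\sqrt{1-t}\,\cH^0+\sqrt t\,\cH^1+w_\Lambda$ and the reference measure $\gamma$. The variational principle gives $\sT(t)\le\Theta(t)-\int w_\Lambda\,d\gamma$. By \eqref{eq:Gmodel}, both sides equal $N\psi(q)$ at $t=0$. By Proposition~\ref{prop:concave}, $\sT(1)\le N\psi(q)+\Theta'(0)$. Computing this derivative as in \eqref{eq:derivF} and using \eqref{eq:derivpsi}, we obtain
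\begin{equation}\label{eq:tangent}
F_N(s)\le\sS(p)+\frac12\Big[\xi(I)-\mu\sum_j\E\xi(\sigma^\T\sigma^j)\Big].
\end{equation}
Here $\sigma$ and $\sigma^j$ are the polar factors of the jointly Gaussian matrices $\tau$ and $\tau^j$ of \eqref{eq:Gmodel}.

By invariance, $\sigma=c\tau+\theta$, where $\theta$ is orthogonal to all linear functions of $\tau$ and $\E|\theta|^2=n(1-c^2)$. Hence $\E\sigma^\T\sigma^j=c^2p_j+\E\theta^\T\theta^j$. By \eqref{eq:polar}, this differs from $p_j$ by at most $4n\delta$ in trace norm.

Next, $\E|\tau^\T\tau^j-p_j|^2\le2n\delta$, and
\[
|\sigma^\T\sigma^j-\tau^\T\tau^j|\le|U-I|+\|\tau\|\,|U^j-I| .
\]
The fourth moment of $\|\tau\|$ is bounded by an absolute constant. By Gaussian hypercontractivity, $\E|U-I|^4\le\E|U^2-I|^4=O(n^2\delta^2)$. So $\E|\sigma^\T\sigma^j-p_j|^2=O(n\delta)$.

Taylor's formula and \eqref{eq:L} now give $\E\xi(\sigma^\T\sigma^j)\ge\xi(p_j)-O(Ln\delta)$. Together with \eqref{eq:tangent}, this proves $F_N(s)\le\sC_s(p)+C_1Ln\delta$. The case $s=0$ follows from $F_N(0)\le F_N(s)$ and the continuity of $s\mapsto\sC_s(p)$.
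\end{proof}

\section{Removing the Lowest Level}\label{sec:final}

We use the following theorem of W.-K.~Chen \cite{WKC2}. If $f$ is a convex Lipschitz function of a standard Gaussian vector $g$, then $s\mapsto s^{-1}\log\E e^{sf(g)}$, extended by $\E f(g)$ at $s=0$, is convex. In particular, $F_N$ is convex in $s$.

\subsection{Extrapolation to the Quenched Free Energy}

Put $s_*=\frac18\min\{\delta^{1/4},(n\delta^2)^{1/7}\}$.

\begin{lem}\label{lem:extrap}
Let $h=0$. For $0\le s\le s_*$,
\[
P(s)-Cns_*^2\log(1/\delta)\le F_N(s)\le P(s)+Cn\delta .
\]
\end{lem}

\begin{proof}
Truncating the series for $\xi$ changes $F_N$ and $P$ by at most $\sup_{\|R\|\le1}|\xi(R)-\xi_{\rm trunc}(R)|$. The truncations eventually satisfy \eqref{eq:L} with $2L$. So we may assume that $\xi$ is a polynomial. The upper bound is then Lemma~\ref{lem:upper}.

Fix a path with $(I-p_k)^{-1}\preceq L_1I$. The matrices inverted in \eqref{eq:integral} are affine in $s$, with derivative of norm at most $1$, and they dominate $I/L_1$. Hence $\partial_s^2\sC_s(p)\le L_1^3n$. Taking the infimum over such paths gives
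\[
2P^*(s+s_*)-P^*(s+2s_*)\ge P^*(s)-Cns_*^2 .
\]
By the choice of $s_*$, we have $\Err(\delta,s+s_*)\le Cs_*^2\log(1/\delta)$ and $\delta\le Cs_*^2$. Convexity and Lemmas~\ref{lem:lower} and~\ref{lem:upper} therefore give
\[
F_N(s)\ge2F_N(s+s_*)-F_N(s+2s_*)\ge P^*(s)-Cns_*^2\log(1/\delta).\qedhere
\]
\end{proof}

The same truncation extends Lemma~\ref{lem:upper}, and Lemma~\ref{lem:lower} with $P$ in place of $P^*$, to general $\xi$. In particular, for a fixed model, $F_N(s)\to P(s)$ on $[0,1/2]$. So $P$ is convex and nondecreasing there.

\subsection{The External Field and the Fluctuations}

Let $Z_N(\theta)$ be the partition function with field $\theta h$. Replacing $\mathbf 1$ by an independent standard Gaussian vector $g\in\R^N$ gives the model with no field and covariance $\xi(R)+\theta^2h^\T Rh$. Since $D_0=I-\mu\sum_jp_j$, its functional is exactly \eqref{eq:CS} with field $\theta h$. By rotation invariance, its partition function has the law of $Z_N(\theta\chi)$, where $\chi=|g|/\sqrt N$ is independent of $H$. Note that $\E\chi^2=1$ and $1-1/N\le\E\chi\le1$.

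\begin{proof}[Proof of Theorem~\ref{theo:rate}]
The function $f(\theta)=N^{-1}\E\log Z_N(\theta)$ is convex and $|h|$-Lipschitz. By Jensen's inequality and Lemma~\ref{lem:upper}, for every path $p$ and every $\theta\in\R$,
\begin{equation}\label{eq:field}
f(\theta)\le\E f(\theta\chi)+\frac{|\theta||h|}N\le\sC_0(p)+\frac{\theta^2-1}2\langle hh^\T,D_0\rangle+C(1+\theta^2)n\delta .
\end{equation}
Taking $\theta=1$ gives the upper bound in \eqref{eq:main}.

We have $\E(2\chi-1)^2\le1+4/N$ and $0\le\langle hh^\T,D_0\rangle\le L$. So \eqref{eq:field} also gives $\E f(2\chi-1)\le P(0)+Cn\delta$. By convexity and Lemma~\ref{lem:extrap},
\[
f(1)\ge2\E f(\chi)-\E f(2\chi-1)\ge P(0)-Cns_*^2\log(1/\delta).
\]
This is the lower bound in \eqref{eq:main}.

Finally, suppose that $h=0$ and $P(s_0)=P(0)$. Then $P$ is constant on $[0,s_0]$, so
\[
F_N(0)\ge2F_N(s_0/2)-F_N(s_0)\ge P(0)-Cn\Err(\delta,s_0/2)-Cn\delta\ge P(0)-C'n^2N^{-2/3}.\qedhere
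\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:CLT}]
The derivative $P'(0+)$ exists and is finite because $P$ is convex and nondecreasing. Let
\[
W_N(\theta)=N^{-1/2}\big(\log Z_N(\theta)-NP(0)\big).
\]
For $t>0$ and large $N$, we have $t/\sqrt N\le s_*$. Lemma~\ref{lem:extrap}, applied to the model with the Gaussian field, gives
\[
\log\E e^{tW_N(\chi)}=t\sqrt N\big(P(t/\sqrt N)-P(0)\big)+O(N^{-1/14}\log N)\longrightarrow t^2P'(0+).
\]
The same lemma gives $\E W_N(\chi)\to0$. By Gaussian concentration, the variables $W_N(\chi)$ are uniformly sub-Gaussian. So every subsequential limit has an entire moment generating function, which equals $e^{t^2P'(0+)}$ for $t>0$. Hence $W_N(\chi)\to\cN(0,2P'(0+))$.

By Theorem~\ref{theo:rate} and concentration, the convex functions $N^{-1}\log Z_N(\theta)$ converge in probability to $P_\theta$. Thus $P_\theta$ is convex in $\theta$. It is also an infimum of parabolas with second derivative at most $L$, so it is differentiable. Convergence of the slopes of convex functions now gives
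\[
W_N(\chi)=W_N(1)+\dot P\sqrt N(\chi-1)+o(1)\qquad\text{in probability}.
\]
The two terms on the right are independent, and $\sqrt N(\chi-1)\to\cN(0,1/2)$. Dividing characteristic functions proves the theorem.
\end{proof}

\appendix
\section{Appendix --- Concavity with a Prescribed Marginal}\label{app}

\subsection{A Single Gibbs Measure}

\begin{proposition}\label{prop:finite}
Let $\nu$ be a probability measure with full support on a finite set $\Omega$. Let $Y\in\R^\Omega$ be a log-concave random vector. For $t\in[0,1]$, let $H_t\in\R^\Omega$ be an independent centered Gaussian vector with covariance $\Gamma_t=\Gamma+tB$. Then
\[
t\mapsto\min_{w\in\R^\Omega}\Big\{\E\log\sum_{a\in\Omega}e^{H_t(a)+Y(a)+w(a)}-\int w\,d\nu\Big\}
\]
is concave.
\end{proposition}

\begin{proof}
By adding a small Gaussian vector to $Y$, we may assume that it has a smooth positive density. Let $\Psi(t,w)$ be the expected logarithm with $w(a)$ replaced by $w(a)-\Gamma_t(a,a)/2$. This substitution changes the minimum by an affine function of $t$.

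Let $a^1,a^2,\dots$ be replicas from the Gibbs measure, and include them in $\E$. Write $B_{12}=B(a^1,a^2)$, and similarly for other functions. For $v\in\R^\Omega$, put $\tilde B_{12}=B_{12}+v_1+v_2$. Two Gaussian integrations by parts give
\[
\frac{d^2}{dt^2}\Psi\big(t,w-(t-t_0)v\big)\Big|_{t=t_0}=-\frac12\,\mathcal E,\qquad
\mathcal E=\E\,\tilde B_{12}\big(\tilde B_{12}-4\tilde B_{13}+3\tilde B_{34}\big).
\]
It suffices to find $v$ with $\mathcal E\ge0$. Indeed, taking $w$ optimal at $t_0$, the minimum is then touched from above at every $t_0\in(0,1)$ by a function with nonpositive second derivative there.

Let $A$ be an antisymmetric function on $\Omega^2$. Put
\[
\phi=\tilde B+A,\qquad\zeta_i=\phi_{1i}-\phi_{2i},\qquad\omega=\E[\zeta_3\mid a^1,a^2].
\]
Given $a^1$ and $a^2$, the vector of energies has a convex potential whose Hessian dominates twice the Gibbs covariance. Apply \eqref{eq:BL} to the Gibbs average of $\zeta_3$. This gives
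\begin{equation}\label{eq:link}
\E\zeta_3\zeta_4-\E\omega^2\le\tfrac12\big(\E\zeta_3^2-\E\zeta_3\zeta_4\big).
\end{equation}
Let $b=\E\tilde B_{12}\tilde B_{13}$, $b'=\E\tilde B_{12}A_{13}$ and $b''=\E A_{12}A_{13}$. By exchangeability,
\begin{gather*}
\E\zeta_3\zeta_4=2\big(b+2b'+b''-\E\tilde B_{12}\tilde B_{34}\big),\qquad\E A_{12}\omega=2(b'+b''),\\
\E\zeta_3^2=2\big(\E\tilde B_{12}^2+\E A_{12}^2-b+2b'-b''\big).
\end{gather*}
So \eqref{eq:link} is the inequality $\mathcal E+\E(A_{12}-\omega)^2\ge0$. It remains to choose $v$ and $A$ with $A_{12}=\omega$.

Let $\mathcal RA=\E[A_{13}-A_{23}\mid a^1,a^2]$. The equation to solve is
\[
(\mathrm{Id}-\mathcal R)A-(v_1-v_2)=\E[B_{13}-B_{23}\mid a^1,a^2].
\]
The operator $\mathrm{Id}-\mathcal R$ is self-adjoint on antisymmetric functions, and its quadratic form is $\frac13\E(A_{12}+A_{23}+A_{31})^2$. Every triple has positive probability, so its kernel consists of the functions $v_1-v_2$. Its range and kernel span all antisymmetric functions. The equation therefore has a solution.
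\end{proof}

\subsection{Passing to a Cascade}

\begin{proof}[Proof of Proposition~\ref{prop:concave}]
Under any $\mathbb Q$, the Gaussian variables satisfy $\E_{\mathbb Q}|g|^2\le C'(1+\Ent(\mathbb Q))$, where $C'$ depends on their number. So $\sT$ is continuous in the functions $v_j\in L^2(\nu)$, and we may assume that these are simple functions. By data processing, we may then assume that $\nu$ has finite support $\Omega$.

Let $\Theta(t,w)$ be the value of the recursion when a potential $w\in\R^\Omega$ is added to the Hamiltonian. The function $\Theta(t,w)-\int w\,d\nu$ is convex in $w$ and coercive modulo constants. At its minimizer, the spin has marginal $\nu$ under the tilted law. By the variational principle,
\[
\sT(t)=\min_w\Big\{\Theta(t,w)-\int w\,d\nu\Big\}.
\]

We now use the usual approximation of a Ruelle cascade by finite trees (see \cite[Chapter 2]{Pan} for the limiting object). Take a tree whose generations $0,\dots,k$ have branching numbers $M_0,\dots,M_k$. Give each vertex of generation $j$ an independent copy of the Gaussian variables of level $j$, and an independent exponential variable of rate $x_j$.

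Apply Proposition~\ref{prop:finite} on $\Omega\times\{\text{leaves}\}$, with the product of $\nu$ and the uniform measure. Take $Y$ to be $\log\nu$ plus the sum of the exponential variables along the branch; this vector is log-concave. By convexity and the symmetry of the tree, it suffices to minimize over potentials that do not depend on the leaf.

Let $E_i$ be independent exponential variables of rate $x<1$. Let $V_i$ be independent copies of an integrable variable $V$ with $\E e^{x'V}<\infty$ for some $x'>x$. By the stable limit theorem,
\[
\log\sum_{i\le M}e^{E_i+V_i}-\frac{\log M}x\longrightarrow\frac1x\log\E e^{xV}+\log S_x
\]
in distribution and in mean. Here $S_x$ is a positive stable variable, which has moments of all orders below $x$.

Since $x_0<\dots<x_k<1$, we can apply this with $M_k\to\infty$, then $M_{k-1}\to\infty$, and so on. After subtracting constants that do not depend on $(t,w)$, the expected logarithms converge to $\Theta(t,w)$. They are convex in $w$ and the limit is coercive, so the minima converge as well. Thus $\sT$ is a limit of concave functions.
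\end{proof}

\end{document}
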